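# The exact rate of convergence to self-similarity for the fractional drift-diffusion-Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $L^1$ distance between a solution of the fractional drift-diffusion-Poisson system and the fractional heat kernel at large times, up to constants independent of the solution. The result holds for every finite nonnegative initial measure and every drift matrix with positive definite symmetric part, and we construct global weak solutions in this generality. For the usual isotropic drift and diffusion of order $\theta<2$, the ratio of the nonlinear to the linear solution tends to 1 uniformly in space, at the optimal rate, for all such data. This sharpens, extends and in part corrects a theorem of Achleitner, Jüngel and Yamamoto.

## 1. Introduction

We study
$$\partial_t\rho+\Lambda^\theta\rho=\operatorname{div}(\rho D\nabla\psi),\qquad-\Delta\psi=\rho\quad\text{in }\mathbb R^d,\qquad\rho(0)=\mu,\tag{1}$$
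where $\Lambda^\theta=(-\Delta)^{\theta/2}$, $\nabla\psi=-K*\rho$ and $K(x)=x/(|S^{d-1}||x|^d)$. Throughout:

- $d\ge2$, $0<\theta\le2$ and $\theta<d$;
- $D$ is a constant real matrix with $\xi\cdot D\xi\ge a|\xi|^2$ for some $a>0$;
- $\mu$ is a finite nonnegative measure of mass $M>0$.

We call $D$ *isotropic* if $D+D^T=2aI$. The condition $\theta<d$ excludes only $d=\theta=2$, where the limit profile is nonlinear [8]. Let $G_t$ be the kernel of $e^{-t\Lambda^\theta}$.

### 1.1 Known results

Achleitner, Jüngel and Yamamoto [1, Theorem 1] state that
$$\|\rho(t)-MG_t\|_1\le C(1+t)^{-1/2}\tag{2}$$
if $D=I$, $\theta<d/2$, $\rho_0\in L^1\cap L^\infty$, and $|x|^d\rho_0\in L^q$ for some $q>d/\theta$. They assume that the solution decays in $L^\infty$ like $G_t$. The kinetic derivation of (1) produces a general matrix $D$, and [1, Appendix C] leaves the non-isotropic case open.

Better rates are known for $D=I$ and bounded data with moments.

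- For $\theta\le1$ and smooth solutions, Yamamoto and Sugiyama [15] obtain the $L^1$ rate $t^{-1/\theta}$ from a first moment, with a logarithm if $d=2$, $\theta=1$. From a second moment they obtain an expansion up to $o(t^{-2/\theta})$.
- For $1<\theta\le2$, rates and expansions for weighted data are due to Kobayashi and Kawashima [9], Ogawa and Yamamoto [11] and Yamamoto [14].

For data in $L^1\cap L^\infty$ without moments, convergence without a rate is proved in [15] for $\theta\le1$, and by Karch and Soga [8] for $\theta=2$ and a class of superharmonic kernels. Convergence in relative error is known for the linear equation [13] and for the quasi-geostrophic equation with $1<\theta<2$ [7].

### 1.2 New results

A *solution* is a narrowly continuous curve $(\rho(t))_{t\ge0}$ of nonnegative measures of mass $M$, with $\rho(0)=\mu$ and $\rho\in L^2_{\rm loc}((0,\infty);L^2)$, that solves (1) in distributions for $t>0$. If $d\ge3$ we also require
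$$\|\rho(t)\|_{\dot H^{-1}}^2+2\int_s^t\|\rho\|^2_{\dot H^{\theta/2-1}}\le\|\rho(s)\|^2_{\dot H^{-1}}\tag{3}$$
for all $s<t$ outside a null set. This is automatic if $D$ is isotropic or $\rho$ is bounded (Lemma 6), so the solutions of [1] are included.

Put
$$T=M^{\theta/(d-\theta)},\qquad\Omega(t)=\int_0^t(1+s)^{-(d-2)/\theta}ds,\qquad\omega(t)=t^{-2/\theta}\Omega(t).$$
For $t\ge1$,
$$\omega(t)\asymp\begin{cases}t^{-(d-\theta)/\theta},&d<\theta+2,\\ t^{-2/\theta}\log(1+t),&d=\theta+2,\\ t^{-2/\theta},&d>\theta+2.\end{cases}$$
The datum enters through
$$Q(R)=\int\min\Big(1,\frac{|y|^2}{R^2}\Big)d\mu,\qquad\Theta(R)=Q(R)+\frac1R\Big|\int_{|y|\le R}y\,d\mu\Big|.$$
Unless stated otherwise, the constants $c,C,t_*$ and those implicit in $\asymp$ depend **only on $d,\theta,D$**. Constants in $O(\cdot)$ may depend on $\mu$.

**Theorem 1.** *Problem (1) has a solution. Every solution has the following properties.*

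*(a) For $t\ge T$,*
$$\|\rho(t)-G_t*\mu\|_1\le CM\omega(t/T).$$
*Moreover, $\liminf_{t\to\infty}\|\rho(t)-G_t*\mu\|_1/\omega(t/T)>0$.*

*(b) For $t\ge t_*T$,*
$$\|\rho(t)-MG_t\|_1\asymp\Theta(t^{1/\theta})+M\omega(t/T).$$

**Theorem 2.** *Let $D$ be isotropic and $\theta<2$. Every solution satisfies*
$$\Big\|\frac{\rho(t)}{G_t*\mu}-1\Big\|_\infty\le C\omega(t/T),\qquad t\ge T.\tag{4}$$
*Furthermore, $\|\rho(t)/(MG_t)-1\|_\infty\to0$ if and only if*
$$\sup_x|x|^{d+\theta}\mu(B_1(x))<\infty.\tag{5}$$
*In that case this norm is $O(\Theta(t^{1/\theta})+\omega(t)+t^{-1})$.*

By Theorem 1(a), the rate in (4) is optimal for each individual solution.

**Corollary 3.** *(i) Let $0<\gamma<1$ and $\gamma\le d-\theta$. Then $\|\rho(t)-MG_t\|_1=O(t^{-\gamma/\theta})$ if and only if $\mu(|y|>R)=O(R^{-\gamma})$.*

*(ii) Let $\theta<d/2$, $\mu=\rho_0\in L^1\cap L^\infty$ and $|x|^d\rho_0\in L^q$ with $d/\theta<q<\infty$, as in [1]. Then*
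$$\|\rho(t)-MG_t\|_1=O\big(t^{-\min(1,d/q)/\theta}\big),$$
*with an extra factor $\log t$ if $q=d$. The exponent is optimal in this class. In particular, (2) holds for all such data if and only if $q\le2d/\theta$.*

For $D=I$ and bounded data with a second moment, the three regimes of $\omega$ already appear in the expansions cited above. Those expansions also identify correction profiles, which we do not compute. The new contributions are:

- a two-sided formula for all data, with universal constants and no moment, boundedness or smoothness assumption;
- existence and sharp rates for non-isotropic drift;
- the sharp pointwise estimate (4), including the supercritical range $\theta<1$.

Uniqueness is neither claimed nor needed.

**Remark.** Corollary 3(ii) shows that Theorem 1 of [1], as stated in the arXiv version, fails for $q>2d/\theta$. The counterexamples are smooth, and for $1<\theta<2$ they have solutions in the class used there [11]. The problem lies in the use of the modified logarithmic Sobolev inequality. The entropy production contains the Bregman distance $D_\Phi(v(x),v(x+y))$, whereas the inequality of Wu and Chafaï has the arguments in the opposite order. The two agree for $\Phi(s)=s^2$, but not for $s^p$ with $p<2$.

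### 1.3 Method

We first estimate a mollification of $\rho-G_t*\mu$. For this we use the symmetrization of the nonlinearity familiar from the work of Delort and Schochet on vortex sheets.

We then remove the mollifier without estimating any derivative of $\rho$. The jump kernel of $\Lambda^\theta$ dominates a multiple of $G_\tau/\tau$, so the equation contains an arbitrarily strong relaxation of $\rho$ towards $G_\tau*\rho$. Related splittings are used for linear fractional Fokker–Planck equations in [10, 12].

For non-isotropic $D$, a small gain of integrability in the spirit of Meyers and Gehring replaces the maximum principle.

The function $\lambda^\theta\rho(\lambda^\theta t,\lambda x)$ is a solution of mass $\lambda^{\theta-d}M$. **We therefore assume $M=T=1$ from now on.** We write
$$b=DK*\rho,\qquad g(t)=G_t*\mu,\qquad w=\rho-g,\qquad\ell(t)=\max(t^{1/d},t^{1/\theta}).$$
The equation becomes $\partial_t\rho+\Lambda^\theta\rho+\operatorname{div}(b\rho)=0$. We have $\operatorname{div}b=S\rho$, where $S$ is the Fourier multiplier $\xi\cdot D\xi/|\xi|^2\ge a$. It is bounded on $L^p$ for $1<p<\infty$. For $t\ge1/2$,
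$$t^{1-d/\theta}\le C\omega(t)\le C,\qquad\int_0^t\ell(s)^{2-d}ds\le C\Omega(t).\tag{6}$$

## 2. A comparison inequality with relaxation

For $\theta<2$, the operator $\Lambda^\theta$ has jump kernel $\nu(z)=c|z|^{-d-\theta}$, and
$$G_t(x)\asymp\frac{t}{(t^{1/\theta}+|x|)^{d+\theta}},\qquad|\nabla^jG_t|\le Ct^{-j/\theta}G_t\quad(j=1,2).\tag{7}$$
The first estimate is classical [2]. The second follows from it and the identity $\nabla G_t^{(d)}(x)=-2\pi x\,G_t^{(d+2)}(|x|)$ between kernels in different dimensions [3]. In particular, there is $c_0>0$ with
$$\nu\ge c_0G_\tau/\tau\qquad\text{for every }\tau>0.\tag{8}$$
For all $\theta\le2$, the derivatives of $G_1$ lie in $L^1\cap L^\infty$.

Fix a smooth radial probability density $\zeta$ supported in $B_{1/2}$. Let $\eta=\zeta*\zeta$, and let $\zeta_\delta,\eta_\delta$ be the corresponding mollifiers. Differential inequalities are meant in time-integrated form. Lemmas 4–6 do not use (3).

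**Lemma 4.** *(i) $\rho\in C((0,\infty);L^1)$.*

*(ii) Let $\beta(0)=\beta'(0)=0$, with $\beta''\ge0$ integrable and of bounded support in $[0,\infty)$. Put $P(r)=r\beta'(r)-\beta(r)$, $\Psi(r)=\int_0^r\sqrt{\beta''}$ and $m=d/(d-\theta)$. Then*
$$\frac d{dt}\int\beta(\rho)+c\|\Psi(\rho)\|_{2m}^2+\int P(\rho)S\rho\le0.$$

*(iii) On an open interval of positive times, let either $f=\pm(\rho-h)$ with $h=\alpha(t)g$ and $\alpha\in C^1$, or $f=\rho-h$ with $h=h(t)>0$ of class $C^1$. Put $F=\mp(\partial_th+\Lambda^\theta h+\operatorname{div}(bh))$, with the upper sign in the second case. Then*
$$\frac d{dt}\int f_+\le\int_{\{f>0\}}F.\tag{9}$$
*If $\theta<2$ and $\tau=\tau(t)>0$ is continuous, then*
$$\frac d{dt}\int f_+\le\int_{\{f>0\}}\Big(F+\frac{c_0}\tau(G_\tau*f-f)\Big).\tag{10}$$

*Proof.* Work on a compact interval $I$ of positive times. Since $K\in L^1+L^\infty$, we have $b\rho\in L^1(I\times\mathbb R^d)$. Also $\|\nabla b\|_2\le C\|\rho\|_2$. Hence $\rho_\delta=\eta_\delta*\rho$ belongs to $W^{1,1}(I;W^{j,1})$ for all $j$, and
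$$\partial_t\rho_\delta+\Lambda^\theta\rho_\delta+\operatorname{div}(b\rho_\delta)=r_\delta,$$
$$r_\delta(x)=\int\rho(y)(b(x)-b(y))\cdot\nabla\eta_\delta(x-y)\,dy+\rho_\delta\operatorname{div}b.$$
This is the DiPerna–Lions commutator [5]. It satisfies $\|r_\delta\|_1\le C\|\nabla b\|_2\|\rho\|_2$. For fixed $b$, it tends to zero in $L^1$ when $\rho$ is replaced by a test function. By density and dominated convergence, $r_\delta\to0$ in $L^1(I\times\mathbb R^d)$.

For the regularized functions used below, the chain rule gives
$$\int\beta'(f)\operatorname{div}(bf)=\int P(f)\operatorname{div}b.$$

(iii) The function $f_\delta=\pm(\rho_\delta-h)$ solves the same equation with right side $F\pm r_\delta$. Multiply by $\beta_n'(f_\delta)$, where $\beta_n'(r)=\min(nr_+,1)$ and $\beta_n(0)=0$. The diffusion term is nonnegative. If $\theta<2$, then by (8) and the monotonicity of $\beta_n'$ it satisfies
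$$\begin{aligned}\int\beta_n'(f_\delta)\Lambda^\theta f_\delta&=\frac12\iint\big(\beta_n'(f_\delta(x))-\beta_n'(f_\delta(y))\big)\big(f_\delta(x)-f_\delta(y)\big)\nu(x-y)\\&\ge\frac{c_0}\tau\int\beta_n'(f_\delta)(f_\delta-G_\tau*f_\delta).\end{aligned}$$
Let $\delta\to0$, using that $\beta_n'$ is bounded and Lipschitz. Then let $n\to\infty$. The transport term disappears because $0\le P_n(r)\le\min(r_+,1/n)$. When $h=h(t)$, the set $\{f>0\}$ has measure at most $1/h$, so all integrals converge.

This proves (9) and (10) between times at which $\rho\in L^1$. By (i), whose proof does not use (iii), these are all positive times.

(i) The same multiplier, applied to $\pm(\rho_\delta-\rho_{\delta'})$, gives
$$\|(\rho_\delta-\rho_{\delta'})(t)\|_1\le\|(\rho_\delta-\rho_{\delta'})(s)\|_1+\int_s^t\|r_\delta-r_{\delta'}\|_1.$$
Since $\rho(s)\in L^1$ for almost every $s$, the family $\rho_\delta$ is Cauchy in $C(I;L^1)$.

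(ii) Multiply by $\beta'(\rho_\delta)$. The Stroock–Varopoulos inequality, which rests on $(\beta'(r)-\beta'(s))(r-s)\ge(\Psi(r)-\Psi(s))^2$, and the Sobolev inequality give
$$\int\beta'(\rho_\delta)\Lambda^\theta\rho_\delta\ge\|\Lambda^{\theta/2}\Psi(\rho_\delta)\|_2^2\ge c\|\Psi(\rho_\delta)\|_{2m}^2.$$
Let $\delta\to0$, using Fatou's lemma for this term and $P(\rho_\delta)\to P(\rho)$ in $L^2$. ∎

## 3. A priori estimates

We use the following ODE fact. If a finite $Y\ge0$ satisfies $Y(t)+c\int_s^tY^{1+\gamma}\le Y(s)$ for $0<s<t$ outside a null set, then $Y(t)\le(c\gamma t)^{-1/\gamma}$ for such $t$.

**Lemma 5.** *There is $p=p(d,D)\in(1,2]$ such that, for all $t>0$,*
$$\|\rho(t)\|_p\le Ct^{-\frac d\theta(1-\frac1p)},\qquad\int_t^{2t}\|\rho\|_2^2\le C.$$

*Proof.* Let $0\le u\in L^1\cap L^2$ and $k>0$. Write $u=u^k+u_k$ with $u^k=(u-k)_+$ and $u_k=u\wedge k$. By Plancherel's theorem and Young's inequality,
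$$\int u^kSu\ge\frac a2\int(u^k)^2-\frac1{2a}\int_{\{u>k\}}|Su_k|^2.$$
Now use $|Su_k|^2\le k^2+k^{-2}|Su_k|^4$, the bound $k^2|\{u>k\}|\le k^{-2}\int u_k^4$, and the $L^4$ boundedness of $S$. This gives
$$\int u^kSu\ge\frac a2\int(u^k)^2-C_1k^{-2}\int u_k^4.\tag{11}$$
For $0<\varepsilon\le1$, $r\ge0$ and $n>0$, direct integration shows
$$\varepsilon\int_0^n(r-k)_+^2k^{\varepsilon-1}dk\ge\tfrac18r^2(r\wedge n)^\varepsilon,\qquad\int_0^n(r\wedge k)^4k^{\varepsilon-3}dk\le2r^2(r\wedge n)^\varepsilon.$$
Fix $\varepsilon=\min(1,a/(64C_1))$ and $p=1+\varepsilon$. Set
$$\Pi_n(r)=\varepsilon\int_0^n(r-k)_+k^{\varepsilon-1}dk=\int_0^r(s\wedge n)^\varepsilon ds.$$
Integrating (11) against $\varepsilon k^{\varepsilon-1}dk$ on $(0,n)$ yields
$$\int\Pi_n(u)Su\ge\frac a{32}\int u^2(u\wedge n)^\varepsilon.\tag{12}$$

Apply Lemma 4(ii) with $\beta''(r)=r^{-1}(r\wedge n)^\varepsilon1_{\{r<j\}}$. Then $P(r)=\Pi_n(r\wedge j)\le n^\varepsilon r$. Let $j\to\infty$, apply (12), and let $n\to\infty$ by monotone convergence. For $Y=\|\rho\|_p^p$, which is finite almost everywhere, we obtain
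$$Y(t)+c\int_s^t\big(\|\rho\|_{pm}^p+\|\rho\|_{p+1}^{p+1}\big)\le Y(s),\qquad0<s<t.$$
Since the mass is 1, Hölder's inequality gives $\|\rho\|_{pm}^p\ge Y^{1+\theta/(d\varepsilon)}$ and $\|\rho\|_{p+1}^{p+1}\ge Y^{1+1/\varepsilon}$. Thus
$$Y(t)\le C\min(t^{-d\varepsilon/\theta},t^{-\varepsilon}),\qquad\int_t^\infty\|\rho\|_{p+1}^{p+1}\le Ct^{-\varepsilon}.$$
The first assertion follows. The second follows from $\rho^2\le\rho/t+t^\varepsilon\rho^{p+1}$. ∎

**Lemma 6.** *If $D$ is isotropic, then $\rho(t)\le1/(at)$. If also $\theta<2$, then $\rho(t)\le C\ell(t)^{-d}$. For any $D$ and $d\ge3$, inequality (3) holds whenever $\rho\in L^\infty_{\rm loc}((0,\infty);L^\infty)$.*

*Proof.* For isotropic $D$ we have $\operatorname{div}b=a\rho$. Fix $t_0>0$, put $s=t-t_0$, and let $f=\rho-h(t)$. Then $F=-h'-ah\rho$.

For $h=1/(as)$, we have $F=ah(h-\rho)\le0$ on $\{f>0\}$, and we apply (9).

For $\theta<2$, take $h=Bs^{-d/\theta}$ and define $\tau$ by $c_0/\tau=2d/(\theta s)$. If $B$ is large, then $G_\tau*f\le Cs^{-d/\theta}-h\le-h/2$. Hence $F+(c_0/\tau)G_\tau*f\le0$, and we apply (10).

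In both cases $\int f_+$ is nonincreasing. By Lemma 4(i) it tends to zero as $t\downarrow t_0$. Hence $\rho\le h$, and we let $t_0\to0$.

For the last assertion, test the mollified equation with $(-\Delta)^{-1}\rho_\delta$:
$$\frac12\frac d{dt}\|\rho_\delta\|^2_{\dot H^{-1}}+\|\rho_\delta\|^2_{\dot H^{\theta/2-1}}=-\int\rho\,D\nabla\psi\cdot(\eta_\delta*\eta_\delta*\nabla\psi).$$
Since $\nabla\psi$ is bounded and continuous in $x$, the right side converges boundedly to $-\int\rho\,D\nabla\psi\cdot\nabla\psi\le0$. ∎

For a Borel set $A\subset\mathbb R^{2d}$ define
$$E_A(s)=\iint_A|y-z|^{2-d}\rho(s,y)\rho(s,z)\,dy\,dz,\qquad E=E_{\mathbb R^{2d}}.$$

**Lemma 7.** *For $t\ge1/2$ we have $\int_0^tE\le C\Omega(t)$. For each $\kappa>0$ there is $\kappa'=\kappa'(\kappa,d,\theta,D)>0$ with the following property. If $t\ge1$ and $(\rho(s)\otimes\rho(s))(A)\le\kappa'$ for all $s\le t$, then $\int_0^tE_A\le\kappa\Omega(t)$.*

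*Proof.* For $d=2$ this is immediate, since $E=1$ and $\Omega(t)=t$.

Let $d\ge3$. Then $E=c\|\rho\|^2_{\dot H^{-1}}$. Put $H=\|\rho\|^2_{\dot H^{\theta/2-1}}$ and $E^r=E_{\{|y-z|<r\}}$. We have
$$E^r\le Cr^2\|\rho\|_2^2,\qquad E^r\le Cr^\theta H.\tag{13}$$
The first bound is Young's convolution inequality, and it is also the second bound when $\theta=2$. For $\theta<2$, use $H=c\iint|y-z|^{2-d-\theta}\rho(y)\rho(z)$.

Choosing $r^{2-d}=E/2$ in $E\le Cr^\theta H+r^{2-d}$ gives $H\ge cE^{1+\theta/(d-2)}$. So (3) implies
$$E(t)\le Ct^{-(d-2)/\theta}\ \text{ a.e.},\qquad\int_t^\infty H\le Ct^{-(d-2)/\theta}.\tag{14}$$
By Fubini's theorem, $\int_1^tsH(s)\,ds\le C\Omega(t)$ for $t\ge1$. By Lemma 5 and a dyadic sum, $\int_0^1s^{2/d}\|\rho\|_2^2\,ds\le C$.

Split $E_A(s)$ at $|y-z|=\gamma\ell(s)$, where $0<\gamma\le1$. Use the first bound in (13) for $s\le1$, the second for $s\ge1$, and (6). This gives
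$$\int_0^tE_A\le C(\gamma^\theta+\kappa'\gamma^{2-d})\Omega(t),\qquad t\ge1/2.$$
Take $\gamma=\kappa'=1$ for the first assertion. For the second, choose $\gamma$ small and then $\kappa'$ small. ∎

Let $\varphi(s,x)$ be smooth and bounded, with bounded derivatives. A spatial cutoff and the oddness of $K$ give
$$\int\varphi(t)\rho(t)-\int\varphi(0)\,d\mu=\int_0^t\!\!\int(\partial_s\varphi-\Lambda^\theta\varphi)\rho+\int_0^tN_s[\varphi]\,ds,\tag{15}$$
where
$$N_s[\varphi]=\frac12\iint DK(y-z)\cdot\big(\nabla\varphi(s,y)-\nabla\varphi(s,z)\big)\rho(s,y)\rho(s,z)\,dy\,dz.$$
The identity first holds between positive times. It extends to time zero by narrow continuity, Lemma 7, and the bound $|N_s[\varphi]|\le C\|\nabla^2\varphi\|_\infty E(s)$.

## 4. The upper bound in Theorem 1(a)

Take $\varphi(s)=G_{t+\tau-s}*\phi$ in (15), with $|\phi|\le1$. Lemma 7 gives
$$\|G_\tau*w(t)\|_1\le C\tau^{-2/\theta}\Omega(t),\qquad t\ge1/2,\ \tau>0.\tag{16}$$
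By Lemma 5 and scaling,
$$\|\operatorname{div}(bg)\|_1\le C\|\rho\|_p\|G_t\|_{p'}+C\big\||\cdot|^{1-d}*|\nabla G_t|\big\|_\infty\le Ct^{-d/\theta}.\tag{17}$$
Put $X(t)=\|w(t)\|_1\le2$, and let $t\ge1$.

**Case $\theta<2$.** Let $n=1+2/\theta$ and $\tau=c_0t/n$. Add the inequalities (10) for $f=w$ and $f=-w$. By (6), (16) and (17),
$$X'+\frac ntX\le Ct^{-d/\theta}+\frac nt\|G_\tau*w\|_1\le C\frac{\omega(t)}t.$$
Thus $(t^nX)'\le C\Omega(t)$. Since $\Omega$ is increasing, $t^nX(t)\le2+Ct\Omega(t)$. Hence $X(t)\le C\omega(t)$.

**Case $\theta=2$.** Here $d\ge3$, $H=\|\rho\|_2^2$ and $\|b\|_2^2\le CE$. By (14) and Cauchy–Schwarz,
$$\int_{t/2}^t\|b\rho\|_1\le Ct^{(3-d)/2}.$$
For $3t/4\le r\le t$, Duhamel's formula and (16) give
$$X(r)\le C\omega(t)+C\int_{t/2}^r(r-s)^{-1/2}\|b\rho(s)\|_1\,ds.$$
Averaging over $r$, we find $r\in[3t/4,t]$ with $X(r)\le C\omega(t)+Ct^{1-d/2}$. By (9), (17) and (6),
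$$X(t)\le X(r)+Ct^{1-d/2}\le C\omega(t).\qquad∎$$

## 5. Lower bounds and the exact rate

In this section $t\ge1$ and $R=t^{1/\theta}$. We use the elementary inequality
$$\frac1{|B_k|}\int_{B_k}(1-\cos(y\cdot\xi))\,d\xi\ge c\min(1,k^2|y|^2).\tag{18}$$

**Lemma 8.** $\|g(t)-G_t\|_1\asymp\Theta(R)$.

*Proof.* The upper bound follows from Taylor's formula and the decomposition
$$\begin{aligned}g(t)-G_t={}&\int_{|y|\le R}\big(G_t(\cdot-y)-G_t+y\cdot\nabla G_t\big)d\mu-\nabla G_t\cdot\int_{|y|\le R}y\,d\mu\\&+\int_{|y|>R}\big(G_t(\cdot-y)-G_t\big)d\mu.\end{aligned}\tag{19}$$
The lower bound is the classical truncation argument for characteristic functions. For $|\xi|\le1/R$,
$$\Big|1-\int e^{iy\cdot\xi}d\mu\Big|\le3\|g(t)-G_t\|_1.$$
By (18), the average of the real part controls $Q(R)$. The imaginary part then controls the other term of $\Theta(R)$, because
$$\Big|\int\sin(y\cdot\xi)\,d\mu-\xi\cdot\int_{|y|\le R}y\,d\mu\Big|\le Q(R).\qquad∎$$

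We now prove the remaining estimates of Theorem 1.

**Step 1: a lower bound for the interaction.** Let $0\le\chi\le1$ be smooth, supported in $B_1$, and equal to 1 on $B_{1/2}$. Test (15) with $1-\chi(x/r)$. Since $\int_0^sE\le C(1+s)$,
$$\int_{|x|>r}\rho(s)\le4Q(r)+C(1+s)r^{-\theta},\qquad r\ge1.\tag{20}$$
The function $Q$ is continuous, nonincreasing and tends to zero, while $r^2Q(r)$ is nondecreasing. Let
$$L=\inf\{r\ge1:Q(r)\le1/16\}.$$
By (20), half the mass of $\rho(s)$ lies in a ball of radius $C(L^\theta+s)^{1/\theta}$. Hence $E(s)\ge c(L^\theta+s)^{-(d-2)/\theta}$, and
$$\int_0^tE\ge c\max\big\{L^{2-d}\Omega(t),\ \Omega(t)-(L^\theta-1)\big\}.\tag{21}$$

**Step 2: a test function.** Let $k=\sigma/R$ with $0<\sigma\le1$, and set
$$\varphi(s,x)=\frac1{|B_k|}\int_{B_k}e^{s|\xi|^\theta}\cos(x\cdot\xi)\,d\xi,\qquad0\le s\le t.$$
Then $\partial_s\varphi=\Lambda^\theta\varphi$, $|\varphi|\le3$, and $|\nabla^j\varphi|\le Ck^j$ for $j\le3$. The matrix $-\nabla^2\varphi(s,0)$ is a multiple of the identity, with factor at least $k^2/(d+2)$.

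By the ellipticity of $D$, there is therefore $c_1\in(0,1]$ such that
$$-DK(y-z)\cdot(\nabla\varphi(s,y)-\nabla\varphi(s,z))\ge ck^2|y-z|^{2-d}\quad\text{for }|y|,|z|\le c_1/k.$$
Let $A$ be the complement of this set of pairs. Then $-N_s[\varphi]\ge k^2(cE-CE_A)$. By (15) and (18),
$$\int\varphi(t)(g(t)-\rho(t))=-\int_0^tN_s[\varphi]\,ds,$$
$$\int\varphi(t)(G_t-g(t))=\int(1-\varphi(0))\,d\mu\ge cQ(1/k).$$

If $\sigma\le c_1$, then (20) gives $(\rho(s)\otimes\rho(s))(A)\le C(Q(R)+\sigma^\theta)$ for $s\le t$. Given $\kappa>0$, Lemma 7 thus provides $\sigma\in(0,c_1]$ and $q_0\in(0,1/16]$, depending only on $\kappa,d,\theta,D$, such that $Q(R)\le q_0$ implies
$$3\|\rho(t)-g(t)\|_1\ge k^2\Big(c\int_0^tE-\kappa\Omega(t)\Big),\tag{22}$$
$$3\|\rho(t)-G_t\|_1\ge k^2\Big(c\int_0^tE+ck^{-2}Q(1/k)-\kappa\Omega(t)\Big).\tag{23}$$
Here $c$ does not depend on $\kappa$, and $k^2\Omega(t)=\sigma^2\omega(t)$.

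**Step 3: the lower bound in (a).** Take $\kappa$ to be a small multiple of $L^{2-d}$. Since $Q(R)\to0$, estimates (21) and (22) give $\liminf\|w(t)\|_1/\omega(t)>0$.

**Step 4: proof of (b).** Suppose $Q(R)\le q_0$. Then $L\le R\le1/k$, and
$$k^{-2}Q(1/k)\ge(L^\theta-1)/16.$$
This is trivial if $L=1$. Otherwise the left side is at least $L^2Q(L)=L^2/16$.

By (21), the first two terms in the bracket of (23) therefore add up to at least $c\Omega(t)$. We can now fix $\kappa$, and with it $\sigma$ and $q_0$, depending only on $d,\theta,D$, so that
$$\|\rho(t)-G_t\|_1\ge c\omega(t).\tag{24}$$
If instead $Q(R)>q_0$, then Lemma 8 and Section 4 give $\|\rho(t)-G_t\|_1\ge cq_0-C\omega(t)$. Since $\omega(t)\to0$, (24) again holds for $t\ge t_*$.

Finally, for $t\ge t_*$,
$$c\Theta(R)\le\|g(t)-G_t\|_1\le\|\rho(t)-G_t\|_1+C\omega(t)\le C\|\rho(t)-G_t\|_1.$$
Together with (24), this is the lower bound in (b). The upper bound follows from Lemma 8 and Section 4. ∎

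**Proof of Corollary 3.** Part (i) follows from Theorem 1(b) and
$$\mu(|y|>R)\le\Theta(R)\le\frac2R\int_0^R\mu(|y|>r)\,dr.$$

In (ii), $\theta<d/2$ implies $d-\theta>1$, so $\omega(t)=O(t^{-1/\theta})$. Hölder's inequality gives $\mu(|y|>r)=O(r^{-d/q})$, and the upper bound follows.

For optimality when $q\le d$, take a smooth compactly supported datum with nonzero mean. Then $\Theta(R)$ has order $1/R$. When $q>d$, take
$$\rho_0(x)=(1+|x|^2)^{-(d+\gamma)/2},\qquad\gamma>d/q.$$
This datum is admissible, and by Theorem 1(b) the distance is at least a positive multiple of $t^{-\gamma/\theta}$ for large $t$. If $q>2d/\theta$, we may choose $\gamma<\theta/2$, which contradicts (2). ∎

## 6. Proof of Theorem 2

By Lemma 6, splitting the convolution at radius $\ell(s)$ gives
$$\big\||\cdot|^{j-d}*\rho(s)\big\|_\infty\le C\ell(s)^{j-d},\qquad j=1,2.\tag{25}$$
With (7), it follows that
$$|\operatorname{div}(bg)|\le Ct^{-d/\theta}g(t),\qquad g(t+\tau)\asymp g(t)\quad(0\le\tau\le t).\tag{26}$$

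**Step 1: a pointwise estimate after mollification.** Fix $x$, $t\ge1/2$ and $\tau>0$. Let $\varphi(s,y)=G_{t+\tau-s}(x-y)$. Then
$$|\nabla\varphi(s,y)-\nabla\varphi(s,z)|\le C\tau^{-2/\theta}|y-z|\big(\varphi(s,y)+\varphi(s,z)\big).$$
Indeed, if $|y-z|\le(t+\tau-s)^{1/\theta}$, the values of $\varphi$ along the segment are comparable, and we use the Hessian bound in (7). Otherwise we use the gradient bound at the two endpoints.

By (15) and (25), the positive function $\Phi(s)=\int\varphi(s)\rho(s)$ satisfies
$$|\Phi'|\le C\tau^{-2/\theta}\ell(s)^{2-d}\Phi.$$
Integrating and using (6), we obtain
$$\Big|\log\frac{G_\tau*\rho(t)}{g(t+\tau)}\Big|\le C\tau^{-2/\theta}\Omega(t)\quad\text{on }\mathbb R^d.\tag{27}$$

For $t>1/2$, now put
$$s=t-\tfrac12,\qquad\tau=\sigma s,\qquad V(t)=\omega(t)(t/s)^{d/\theta},$$
where $\sigma\in(0,1]$ will be chosen below. We claim that
$$|G_\tau*w(t)|\le C_\sigma V(t)g(t).\tag{28}$$
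For $t\ge1$, this follows from (26) and (27), because $\tau\ge\sigma t/2$ and $\omega$ is bounded.

For $1/2<t<1$, (7) gives $G_\tau\le C(t/\tau)^{d/\theta}G_t$. Estimate (27) with $t$ in place of $\tau$ gives $G_t*\rho(t)\le Cg(t)$. Since $\omega\ge c$ on this interval and $G_\tau*g\le Cg$, (28) follows again.

**Step 2: a barrier.** Let $W=BV$ with $B\ge1$, and let $f=\pm w-Wg$. This has the form required in Lemma 4(iii), with
$$F=-W'g-(W\pm1)\operatorname{div}(bg).$$
Since $\Omega$ is increasing, $-W'/W\le(d+2)/(\theta s)$. By (6), $t^{1-d/\theta}\le C\min(1,W)$. Hence (26) and (28) give
$$F\le\frac{C_2}sWg,\qquad G_\tau*f\le(C_\sigma V-c_2W)g,$$
where $C_2$ and $c_2$ do not depend on $\sigma$ or $B$.

Choose $\sigma\le c_0c_2/(2C_2)$, and then $B\ge2C_\sigma/c_2$. It follows that
$$F+\frac{c_0}\tau G_\tau*f\le\frac{Wg}s\Big(C_2-\frac{c_0c_2}{2\sigma}\Big)\le0.$$
By (10), $\int f_+$ is nonincreasing on $(1/2,\infty)$.

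As $t\downarrow1/2$ we have $W(t)\to\infty$. So for every $n$, Lemma 4(i) gives
$$\limsup_{t\downarrow1/2}\int f_+(t)\le\int\big(|w(\tfrac12)|-ng(\tfrac12)\big)_+.$$
The right side tends to zero as $n\to\infty$, because $g>0$. Hence $|w|\le Wg$ for $t>1/2$. For $t\ge1$ this is (4).

**Step 3: the tail condition.** In this step constants may depend on $\mu$.

Suppose that $\rho(t)/G_t\to1$ uniformly. By (4), $g(t)\le2G_t$ for some large $t$. Then $\mu(B_1(x))\le C_t\,g(t,x)\le C_t|x|^{-d-\theta}$, which is (5).

Conversely, assume (5), and let $R=t^{1/\theta}\ge1$. By (7), the first two terms of (19) are bounded pointwise by $C\Theta(R)G_t(x)$. If $|x|\le R$ or $|x-y|\ge|x|/2$, then $G_t(x-y)\le CG_t(x)$. Thus the last term of (19) has the same bound, apart from one contribution when $|x|>R$:
$$\int_{|x-y|<|x|/2}G_t(x-y)\,d\mu(y)\le C|x|^{-d-\theta}\le Ct^{-1}G_t(x).$$
The first inequality follows from (5) by summing over unit cubes, on each of which the values of $G_t$ are comparable. Therefore $|g/G_t-1|\le C(\Theta(R)+t^{-1})$, and (4) completes the proof. ∎

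## 7. Existence

For $0<\delta\le1$, let $K_\delta=\eta_\delta*K$. This kernel is odd and satisfies $|K_\delta(z)|\le C(|z|+\delta)^{1-d}$. By the mean value property, it equals $K$ for $|z|>\delta$. Consider
$$\partial_tu+\Lambda^\theta u-\delta\Delta u+\operatorname{div}(u\,DK_\delta*u)=0,\qquad u(0)=\eta_\delta*\mu.$$
All derivatives of the drift are bounded in terms of $\delta$ and $\|u\|_1$. Contraction in Duhamel's formula therefore gives a local solution in every $W^{j,1}$. It is nonnegative by the maximum principle and has mass 1, so it is global. Put $v=\zeta_\delta*u$. The bounds below are uniform in $\delta$.

**Entropy.** Let $\beta(r)=\int_0^r\log_+s\,ds$, and put
$$\mathcal H=\int\beta(u),\qquad Z=\|(\sqrt u-1)_+\|_{2m}^2.$$
Here $P(r)=(r-1)_+$. Since $\|u\wedge1\|_2\le1$,
$$\int(u-1)_+S(\eta_\delta*u)=\int\big(v-\zeta_\delta*(u\wedge1)\big)Sv\ge\frac a2\|v\|_2^2-C.$$
The computation of Lemma 4(ii) now gives
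$$\mathcal H'+cZ+\frac a2\|v\|_2^2\le C.$$
We have $\int u^m\le C(1+Z)^m$. By Jensen's inequality for the probability measure $u\,dx$,
$$0\le\mathcal H\le\frac1{m-1}\log\int u(1+u)^{m-1}\le C\log(2+Z).$$
Hence $\mathcal H'\le C-ce^{\mathcal H/C}$. This implies $\mathcal H(t)\le C\log(2+1/t)$, and then
$$\int_s^t\|v\|_2^2\le C\big(t+\log(2+1/s)\big).\tag{29}$$

**Compactness.** Let $E_\delta=\iint(|y-z|+\delta)^{2-d}u(y)u(z)$. For $r\ge\delta$,
$$\iint_{|y-z|<r}\frac{u(y)u(z)}{(|y-z|+\delta)^{d-2}}\le\iint_{|y-z|<2r}\frac{v(y)v(z)}{|y-z|^{d-2}}\le Cr^2\|v\|_2^2.\tag{30}$$
Thus $E_\delta\le Cr^2\|v\|_2^2+r^{2-d}$. This bound is trivial for $r<\delta$, so it holds for all $r>0$.

By (29), the functions $E_\delta$ are equi-integrable on compact subintervals of $(0,\infty)$. The choice $r=t^{1/d}$ gives
$$\int_t^{2t}E_\delta\le Ct^{2/d}\log(2+1/t),\qquad t\le1,$$
so they are also equi-integrable near zero.

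Symmetrization as in (15) gives, for time-independent $\varphi$,
$$\Big|\frac d{dt}\int\varphi u\Big|\le\|\Lambda^\theta\varphi\|_\infty+C(1+E_\delta)\|\nabla^2\varphi\|_\infty.$$
This yields equicontinuity in time. With $\varphi=1-\chi(x/r)$ it also yields tightness on bounded time intervals.

Along a subsequence, $u$ and $v$ therefore converge narrowly, locally uniformly in $t\ge0$, to a narrowly continuous curve $\rho$ of probability measures with $\rho(0)=\mu$. By (29), $\rho\in L^2_{\rm loc}((0,\infty);L^2)$.

**The limit equation.** Take a test function supported in positive times. Split the symmetrized nonlinear term with a continuous cutoff at $|y-z|\approx r$. For small $\delta$, the kernel of the outer part is bounded, continuous and independent of $\delta$, so this part converges. By (29) and (30), the inner part is $O(r^2)$ after integration in time, and the same holds for $\rho$. Letting $\delta\to0$ and then $r\to0$ shows that $\rho$ solves (1).

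**The energy inequality.** Let $d\ge3$. Testing with $(-\Delta)^{-1}\eta_\delta*u$ gives
$$\frac12\frac d{dt}\|v\|^2_{\dot H^{-1}}+\|v\|^2_{\dot H^{\theta/2-1}}\le-\int u\,(K_\delta*u)\cdot D(K_\delta*u)\le0.$$
The same splitting shows that $\|v\|^2_{\dot H^{-1}}\to\|\rho\|^2_{\dot H^{-1}}$ in $L^1_{\rm loc}(0,\infty)$, hence almost everywhere along a further subsequence. Fatou's lemma, applied to the dissipation in Fourier variables, gives (3). This completes the proof of Theorem 1. ∎

**Related ideas.** Section 6 turns the nonlocal dissipation into damping at points where the solution is large, as does the pointwise method of Córdoba and Córdoba [4]. The characterization of relative-error convergence by a tail condition parallels the result of Bonforte and Simonov [6] for fast diffusion.
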